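# Coherent Fundamental Classes on Correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the fundamental classes of quasi-smooth morphisms of derived schemes can be made compatible with composition and base change up to coherent homotopy, in an essentially unique way. The coefficients may lie in the motivic stable homotopy category or in any similar sheaf theory. As a consequence, proper pushforwards and virtual pullbacks make Borel–Moore homology into a spectrum-valued functor on an $(\infty,1)$-category of correspondences.

**Contents.** 1. Introduction. 2. Classes and twists. 3. Extension from smooth schemes. 4. Fundamental classes.

## 1. Introduction

A quasi-smooth morphism $f:X\to Y$ of derived schemes, with tangent complex $T_f$, has a fundamental class
$$[f]:\Sigma^{T_f}1_X\to f^!1_Y .$$
In motivic homotopy theory these classes were constructed by Déglise, Jin and Khan [DJK] for smoothable local complete intersections, and by Khan [Kh] in the derived setting. They specialize to Gysin maps, to the virtual classes of [BF] and to the virtual pullbacks of [Ma].

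Those constructions are compatible with composition and base change up to homotopy. This is enough to define operations on homology groups. It is not enough to take limits or colimits of diagrams of Gysin maps, or to define a functor on an $(\infty,1)$-category of correspondences. The purpose of this paper is to supply the higher homotopies.

Some cases were understood. Coherent forms of Poincaré duality, which concern the case where $[f]$ is invertible, are studied by Fisher [F]. Framed transfers along finite syntomic maps are coherent by [EHKSY1], and agree with the maps of [DJK] up to homotopy by [EHKSY2]. Iterated deformation spaces offer another approach [DM], and we understand that Déglise, Feld and Jin have applied them to pullbacks between smooth schemes. As far as we know, the problem for general quasi-smooth morphisms has remained open, even for Borel–Moore chains of complex varieties.

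From now on, "category" means $(\infty,1)$-category and "$2$-category" means $(\infty,2)$-category.

### 1.1. Coherent systems of classes

Fix a noetherian ring $k$ and a sheaf theory $D$ on separated $k$-schemes of finite type (definition 2.2.4). The main example is $D=\mathrm{SH}$.

A *class* on $f:X\to Y$ is an invertible object $\omega$ of $D(X)$ together with a map $\omega\to f^!1_Y$. Classes can be composed, pulled back along cartesian squares, and restricted along étale maps to the source. These operations make them the horizontal arrows of a double category. A *coherent system of classes* is a section of this double category over the quasi-smooth morphisms. It thus consists of a class $(\omega_f,[f])$ for each such morphism, homotopies expressing compatibility with the three operations, and all higher homotopies between these.

**Theorem 1.1.1.** *Consider the coherent systems of classes for which $[f]$ is an equivalence whenever the source and target of $f$ are smooth affine $k$-schemes. The space of such systems is contractible.*

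This does not require homotopy invariance. When homotopy invariance holds, the objects $\omega_f$ are the expected ones.

**Theorem 1.1.2.** *Assume that $D$ is $\mathbb A^1$-invariant. There is a natural map of $E_1$-groups $K(X)\to\operatorname{Pic}(D(X))$, $\xi\mapsto\Sigma^\xi1$, taking vector bundles to their Thom objects, and there are equivalences $\omega_f\simeq\Sigma^{T_f}1$ which are coherently compatible with the three operations.*

Let $\operatorname{Corr}^{\mathrm{fr}}$ be the category whose objects are pairs $(X,\xi)$, with $X$ a derived scheme and $\xi\in K(X)$. A morphism $(Y,\xi_Y)\to(X,\xi_X)$ is a span
$$Y\xleftarrow{\ g\ }Z\xrightarrow{\ f\ }X$$
with $f$ quasi-smooth, together with a path $g^*\xi_Y\simeq T_f+f^*\xi_X$. Write $p_X$ for the structure map of $X$.

**Corollary 1.1.3.** *Assume that $D$ is $\mathbb A^1$-invariant. Then $(X,\xi)\mapsto p_{X!}\Sigma^\xi1$ extends to a functor on the subcategory of $\operatorname{Corr}^{\mathrm{fr}}$ where $g$ is proper. A span acts by restriction along $g$ followed by the trace map defined by $[f]$.*

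Mapping into a motivic spectrum $E$ gives the twisted Borel–Moore $E$-homology spectra, with a span acting as $g_*f^!$. For quasi-projective derived schemes, proposition 4.1.3 shows that our classes recover the known ones up to equivalence.

We do not treat stacks or compatibility with external products. The multiplicative structure of the map $K\to\operatorname{Pic}$ above comes from the six operations, and we do not compare it with the $E_\infty$-structure of [BH].

### 1.2. Adjointability and free generation

The method has parallels in Stefanich's work on the universal property of correspondences [St]. Two ideas are common to both.

- When wrong-way maps are adjoints, base change is a property, and the coherences do not have to be constructed.
- Functoriality over a category of correspondences is controlled by fibrations of diagrams. Once these are shown to be freely generated by a small part, it is enough to inspect universal examples.

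Gysin maps are not adjoints, so the universal property in [St] does not apply to them. Between smooth schemes, however, the fundamental class is the counit $f_!f^!1\to1$, and base change holds for transverse squares. There the first idea applies. The second takes the following form.

**Theorem 1.2.1.** *Consider the category of chains $X_0\to\cdots\to X_n$ of quasi-smooth morphisms of affine derived schemes, with morphisms the maps of chains which are cartesian up to étale maps. The chains of smooth affine $k$-schemes form a cofinal subcategory.*

Hence every coherence between virtual classes is determined, up to contractible choice, by transverse diagrams of smooth schemes. The proof uses lifting and gluing along closed immersions. In this it follows the criterion for left Kan extension from smooth algebras due to Mathew, which generalizes an observation of Bhatt and Lurie [EHKSY3, appendix A].

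### 1.3. Organization

In section 2 we construct the double category of classes and its tautological section over smooth schemes. In section 3 we prove theorem 1.2.1 and deduce an extension theorem for sections. In section 4 we prove theorems 1.1.1 and 1.1.2 and corollary 1.1.3.

### 1.4. Conventions and notation

We write $\mathrm{Sch}$ for the category of separated $k$-schemes of finite type. We write $\mathcal X$ for the category of derived $k$-schemes whose truncation lies in $\mathrm{Sch}$ and whose sheaves $\pi_i\mathcal O$ are coherent. Fiber products are taken in $\mathcal X$.

Grading is homological. A morphism is quasi-smooth if its cotangent complex has Tor-amplitude in $[0,1]$. Quasi-smoothness and étaleness can be tested on the fibers of the cotangent complex at points. Every morphism between smooth $k$-schemes is quasi-smooth.

For a presheaf $F$ on $\mathcal X$, we denote by $\mathcal X_{/F}\to\mathcal X$ the associated right fibration. We denote geometric realization by $|-|$. The space $K(X)$ is the connective $K$-theory of perfect complexes, so that $BK(X)=|S_\bullet\operatorname{Perf}(X)^\simeq|$.

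## 2. Classes and twists

In 2.1 we introduce the double categories that index our coherences, and describe twists as maps out of a classifying presheaf. In 2.2 we attach a double category of classes to a sheaf theory. In 2.3 we show that it has a canonical section over transverse diagrams of smooth schemes.

### 2.1. Grids

A *double category* is a simplicial category $\mathsf Y$ satisfying the Segal condition. Morphisms of $\mathsf Y_0$ are called vertical arrows, objects of $\mathsf Y_1$ horizontal arrows, and morphisms of $\mathsf Y_1$ squares. We also regard $\mathsf Y$ as a bisimplicial space, whose points we call grids.

**Definition 2.1.1.** A commutative square
$$\begin{array}{ccc}X'&\xrightarrow{\ f'\ }&Y'\\ {\scriptstyle g'}\downarrow\ &&\ \downarrow{\scriptstyle g}\\ X&\xrightarrow{\ f\ }&Y\end{array}\qquad(\ast)$$
in $\mathcal X$ is *admissible* if $X'\to X\times_YY'$ is étale. A *chain* is a diagram $X_0\to\cdots\to X_n$. A *ladder* is a map of chains whose squares are admissible. It is *cartesian* if its squares are cartesian.

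Admissible squares are closed under both kinds of pasting, so chains and ladders form a double category $\mathsf S$. It has levelwise full subcategories
$$\mathsf Q^{\mathrm{sm}}\subset\mathsf Q^{\mathrm{aff}}\subset\mathsf Q\subset\mathsf S .$$
Here $\mathsf Q$ consists of the chains of quasi-smooth morphisms. In $\mathsf Q^{\mathrm{aff}}$ all terms are affine, and in $\mathsf Q^{\mathrm{sm}}$ they are moreover smooth over $k$.

For a presheaf $F$ on $\mathcal X$, let $\mathsf S^F\to\mathsf S$ be the double category of chains and ladders in $\mathcal X_{/F}$.

**Notation 2.1.2.** Let $\mathsf Y\to\mathsf S$ be a map of bisimplicial spaces and let $T\in\mathcal X$. We write $\mathsf Y_{T/}$ for the bisimplicial space of grids of $\mathsf Y$ equipped with a map from $T$ to their initial vertex. We set $\mathcal K_{\mathsf Y}(T)=|\mathsf Y_{T/}|$.

**Lemma 2.1.3.** *The space of lifts of $\mathsf Y\to\mathsf S$ to $\mathsf S^F$ is naturally equivalent to $\operatorname{Map}(\mathcal K_{\mathsf Y},F)$. The presheaf $\mathcal K_{\mathsf Y}$ is a colimit of presheaves represented by the images of objects of $\mathsf Y$.*

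*Proof.* There is a functor $\mathcal X_{/F}\times_{\mathcal X}\mathcal X_{T/}\to F(T)$, natural in $T$, whose target is a groupoid. So a lift determines a map $\mathcal K_{\mathsf Y}\to F$.

Both spaces in the statement take colimits in $\mathsf Y$ to limits. We may therefore assume that $\mathsf Y$ is represented by a grid $G:[n]\times[m]\to\mathcal X$. The space of lifts is then $F(G(n,m))$. The Bousfield–Kan formula, applied in each variable, gives
$$\mathcal K_{\mathsf Y}(T)=\operatorname*{colim}_{[n]\times[m]}\operatorname{Map}(T,G(-,-))=\operatorname{Map}(T,G(n,m)).$$
Both assertions follow. ∎

**Definition 2.1.4.** Let $G$ be a presheaf of $E_1$-groups on $\mathcal X$. The base point of $BG$ gives a section $\mathcal X\to\mathcal X_{/BG}$, which we call the zero section. Set
$$\mathsf W^G_n=\mathsf S^{BG}_n\times_{(\mathcal X_{/BG})^{n+1}}\mathcal X^{n+1}.$$
A horizontal arrow of $\mathsf W^G$ is a map $f:X\to Y$ together with a point of $G(X)$. A *$G$-twist* on $\mathsf Y$ is a lift of $\mathsf Y\to\mathsf S$ to $\mathsf W^G$.

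**Remark 2.1.5.** Suppose that $\mathsf Y$ is a double category and that $\mathsf Y_0$ has a final object lying over $\operatorname{Spec}k$. Then $|(\mathsf Y_0)_{T/}|$ is contractible and provides a base point of $\mathcal K_{\mathsf Y}(T)$. Apply lemma 2.1.3 to $\mathsf Y$ and to $\mathsf Y_0$. It shows that $G$-twists on $\mathsf Y$ are the same as pointed maps $\mathcal K_{\mathsf Y}\to BG$.

**Construction 2.1.6.** Let $X_\bullet\in\mathsf Q_n$ and let $T\to X_0$ be a map. The complexes $T_{X_i/X_j}|_T$, with their transitivity sequences, form an object of $S_n\operatorname{Perf}(T)$. Ladders induce equivalences between these objects. We obtain a pointed map $\mathcal K_{\mathsf Q}\to BK$. The corresponding $K$-twist on $\mathsf Q$ is the *tangent twist*.

### 2.2. Sheaf theories

We use two results from the literature. Let $\mathcal C$ be $\mathrm{Sch}$ or a right fibration over it.

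**Definition 2.2.1.** A functor $\mathcal C^{\mathrm{op}}\to\widehat{\mathrm{Cat}}$ is *biadjointable* if:

- $j^*$ has a left adjoint $j_\sharp$ for $j$ étale, and $p^*$ has a right adjoint $p_*$ for $p$ proper;
- these adjoints commute with base change;
- for each cartesian square with sides $j$ and $p$, the canonical map $j_\sharp p'_*\to p_*j'_\sharp$ is an equivalence.

Let $\operatorname{Span}_2(\mathcal C)$ be the $2$-category whose morphisms are spans, and whose $2$-cells are spans of spans with proper backward leg and étale forward leg. The first result is the form of the universal property of correspondences due to Cnossen, Lenz and Linskens. Its factorization hypothesis holds here by Nagata compactification.

**Theorem 2.2.2** ([CLL]). *A biadjointable functor extends uniquely to $\operatorname{Span}_2(\mathcal C)$.*

We write $f_!$ for the action of a forward span.

**Theorem 2.2.3** ([GR, chapter 7, §2], see also [LR]).

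(i) *Admissible grids in $\mathcal C$ map naturally to lax commutative grids in $\operatorname{Span}_2(\mathcal C)$. Horizontal arrows go to forward spans and vertical arrows to backward spans. The square $(\ast)$ goes to the $2$-cell given by $X'\to X\times_YY'$.*

(ii) *In any category with pullbacks, let $E$ be a class of maps stable under composition and base change. Let $\operatorname{Corr}_E$ be the category of spans with forward leg in $E$. A functor out of $\operatorname{Corr}_E$ is the same as a bisimplicial map from cartesian grids with horizontal arrows in $E$ to commutative grids in the target, with vertical arrows reversed.*

In particular an admissible square gives a map $f'_!g'^*\to g^*f_!$. When right adjoints exist, its mate $g'^*f^!\to f'^!g^*$ is called the *exchange map*.

**Definition 2.2.4.** A *sheaf theory* is a biadjointable Zariski sheaf $D:\mathrm{Sch}^{\mathrm{op}}\to\operatorname{CAlg}(\mathrm{Pr}^L)$ with the following properties:

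- $p_*$ preserves colimits for $p$ proper, so that every $f_!$ has a right adjoint $f^!$;
- $f^!1$ is invertible for $f$ smooth;
- the exchange map of a cartesian square $(\ast)$ is an equivalence if $f$ or $g$ is smooth.

It is *$\mathbb A^1$-invariant* if $D(X)\to D(X\times\mathbb A^1)$ is fully faithful for every $X$.

The motivic stable homotopy category is an $\mathbb A^1$-invariant sheaf theory, as are the other standard motivic categories [A], [CD]. We extend $D$ to $\mathcal X$ by $D(X)=D(X_{\mathrm{cl}})$. Truncation preserves pullbacks and étale maps, so the structures above extend as well. We write $\operatorname{Pic}(X)$ for the space of invertible objects of $D(X)$.

**Construction 2.2.5.** The group $\operatorname{Pic}(X)$ acts on $D(X)$, naturally in $X$. This defines a functor $D^{\mathrm{tw}}$ on $(\mathcal X_{/B\operatorname{Pic}})^{\mathrm{op}}$ which restricts to $D$ on the zero section. We normalize it so that the arrow $(f,\omega)$ acts as $\omega^{-1}\otimes f^*$.

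Every commutative square in $\mathcal X_{/B\operatorname{Pic}}$ is equivalent to one in the zero section. So $D^{\mathrm{tw}}$ is biadjointable and theorem 2.2.2 applies, after truncation. We have $(f,\omega)_!=f_!(\omega\otimes-)$. By theorem 2.2.3, each grid in $\mathsf S^{B\operatorname{Pic}}$ gives a lax grid in $\widehat{\mathrm{Cat}}$.

Let $\widehat{\mathrm{Cat}}_*$ be the $2$-category of pairs $(\mathcal A,a\in\mathcal A)$, in which a morphism is a functor $\Phi$ with a map $\Phi(a)\to a'$. Its projection to $\widehat{\mathrm{Cat}}$ is a cocartesian fibration on underlying categories and a right fibration on Hom categories.

Let $\mathsf G$ be the double category of grids in $\mathsf S^{B\operatorname{Pic}}$ together with a lift to $\widehat{\mathrm{Cat}}_*$ which is cocartesian on vertical arrows. By the two fibration properties, a square lifts uniquely once its bottom horizontal arrow is lifted. So each $\mathsf G_n\to\mathsf S_n$ is a right fibration. Using the section $X\mapsto1_X$ of $\mathsf G_0$, set
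$$\mathsf U_n=\mathsf G_n\times_{\mathsf G_0^{n+1}}\mathcal X^{n+1}.$$

We obtain maps of double categories $\mathsf U\to\mathsf W^{\operatorname{Pic}}\to\mathsf S$. They are right fibrations in each degree and equivalences in degree $0$.

A horizontal arrow of $\mathsf U$ over $f$ is an invertible object $\omega$ with a map $f_!\omega\to1$, that is, a class $\omega\to f^!1$. Its restriction along $(\ast)$ is the composite $g'^*\omega\to g'^*f^!1\to f'^!1$. Its composite with a class $\omega'\to h^!1$ is
$$\omega\otimes f^*\omega'\to f^!1\otimes f^*\omega'\simeq f^!\omega'\to f^!h^!1 .$$

**Definition 2.2.6.** A *coherent system of classes* is a lift of $\mathsf Q\to\mathsf S$ to $\mathsf U$.

### 2.3. Pure squares

**Definition 2.3.1.** A class $\omega\to f^!1$ is *nondegenerate* if it is an equivalence. A morphism is *pure* if it carries a nondegenerate class. An admissible square $(\ast)$ is *pure* if $f$ is pure and its nondegenerate class restricts to a nondegenerate class on $f'$.

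Nondegenerate classes are closed under composition. Pure morphisms and pure squares therefore form a double subcategory $\mathsf P\subset\mathsf S$.

**Proposition 2.3.2.** *Let $\mathsf U^{\mathrm{nd}}\subset\mathsf U$ be the levelwise full subcategory on the chains of nondegenerate classes. Then $\mathsf U^{\mathrm{nd}}\to\mathsf P$ is an equivalence.*

*Proof.* The space of nondegenerate classes on a pure morphism is contractible. Since $\mathsf U_n\to\mathsf S_n$ is a right fibration, a ladder lifts to a morphism between nondegenerate lifts exactly when its squares are pure. In that case the lift is unique. ∎

**Remark 2.3.3.** Purity of a square is Zariski local on $X'$. If $f$ is pure, then an admissible square is pure as soon as $f$ or $g$ is smooth. There are also two cancellation rules.

(i) Let $X\xrightarrow{f}Y\xrightarrow{h}Z$ be a chain with $h$ pure. Composition with the nondegenerate class of $h$ identifies classes on $f$ with classes on $hf$, preserving and reflecting nondegeneracy. So $f$ is pure if and only if $hf$ is. Similarly, if a ladder into this chain has a pure square over $h$, then its square over $f$ is pure if and only if its outer square is.

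(ii) If the lower of two vertically composable admissible squares is pure, then the upper one is pure if and only if the composite is.

**Proposition 2.3.4.** *Let $S'\to S$ be a map in $\mathrm{Sch}$. Let $(\ast)$ be an admissible square lying over it, with $X,Y$ smooth over $S$ and $X',Y'$ smooth over $S'$. Then $(\ast)$ is pure. In particular $\mathsf Q^{\mathrm{sm}}\subset\mathsf P$.*

*Proof.* Rule (i) for $X\to Y\to S$ shows that $f$ is pure, and that its base change square along $S'\to S$ is pure. By rule (ii) we may assume that $S'=S$.

Factor $f$ as $X\to X\times_SY\to Y$ and $f'$ as $X'\to X\times_SY'\to Y'$. Both resulting squares are admissible, and the second is pure. So we may assume that $f$ is a closed immersion.

We work near a point of $X'$. After shrinking $Y$, we may assume that $X$ is the zero fiber of a smooth map $\varphi:Y\to\mathbb A^c_S$. The scheme $X'$ is smooth over $S$ and étale over the derived zero fiber of $\varphi g$. Hence $\varphi g$ is smooth along the image of $X'$. After shrinking $Y'$, we may assume that it is smooth.

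Now $f$ and $f'$ both map to the pure morphism $0:S\to\mathbb A^c_S$, by admissible squares whose vertical arrows are smooth. These squares are pure, and rule (ii) finishes the proof. ∎

## 3. Extension from smooth schemes

The goal of this section is to show that sections over $\mathsf Q$ are determined by their restrictions to $\mathsf Q^{\mathrm{sm}}$. In 3.1 we state the result and reduce to affine chains. In 3.2 we show that every affine chain is a base change of a smooth one. In 3.3 we show that the category of ways of doing so is weakly contractible.

### 3.1. Local double categories

**Definition 3.1.1.** A map of double categories $\mathsf Y\to\mathsf S$ is *local* if it is an equivalence in degree $0$, and $\mathsf Y_1\to\mathsf S_1$ is a right fibration whose presheaf $H$ satisfies the following for every $f:X\to Y$.

- If $V\subset Y$ is an open containing $f(X)$, then $H(X\to Y)\to H(X\to V)$ is an equivalence.
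- The assignment $U\mapsto H(U\to Y)$ is a Zariski sheaf on $X$.

Both $\mathsf U$ and $\mathsf W^{\operatorname{Pic}}$ are local, since $D$ is a Zariski sheaf and exchange maps for open immersions are invertible.

**Theorem 3.1.2.** *Let $\mathsf Y\to\mathsf S$ be local. Then restriction is an equivalence from the space of sections of $\mathsf Y$ over $\mathsf Q$ to the space of sections over $\mathsf Q^{\mathrm{sm}}$.*

We prove this at the end of 3.3, after a series of lemmas.

**Lemma 3.1.3.** *Let $H$ be as above and let $0\le a\le b\le n$. The presheaf $H_{ab}(X_\bullet)=H(X_a\to X_b)$ on $\mathsf Q_n$ is right Kan extended from $\mathsf Q_n^{\mathrm{aff}}$.*

*Proof.* Let $X\in\mathsf Q_n$. An open subchain consists of opens $U_i\subset X_i$ with $U_i$ mapping into $U_{i+1}$. Its inclusion is a ladder.

Given a point of $X_a$, choose affine neighborhoods of its images successively in $X_n,\dots,X_a$, and put $U_i=\emptyset$ for $i<a$. In this way we find finitely many affine open subchains $U^\alpha$ whose $a$-th terms cover $X_a$. By separatedness their nonempty finite intersections $U^I$ are affine chains. So are the preimages $Z\cap U^I$ under any ladder $Z\to X$ with $Z$ affine.

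The functor $Z\mapsto Z\cap U^I$ is right adjoint to the inclusion $(\mathsf Q_n^{\mathrm{aff}})_{/U^I}\to(\mathsf Q_n^{\mathrm{aff}})_{/X}$, and hence is cofinal. Using locality for $X$ and for each $Z$, we obtain
$$H_{ab}(X)=\lim_IH_{ab}(U^I)=\lim_I\lim_{Z\to X}H_{ab}(Z\cap U^I)=\lim_{Z\to X}H_{ab}(Z).\qquad∎$$

### 3.2. Smooth presentations

**Notation 3.2.1.** Fix $n$. Let $U$ be either an object of $\mathsf Q_n^{\mathrm{sm}}$ or the symbol $\ast$. We define a category $\mathcal A(U)$ as follows.

- An object is a chain $Z\in\mathsf Q_n^{\mathrm{aff}}$ together with a ladder $Z\to U$. No ladder is given when $U=\ast$.
- A morphism is a *cartesian* ladder over $U$.

A *presentation* of $Z\in\mathcal A(U)$ is a morphism $Z\to N$ in $\mathcal A(U)$ with $N\in\mathsf Q_n^{\mathrm{sm}}$. Presentations form a category $\Phi(Z)$. A presentation $N$ and a map $Z_n\to\mathbb A^r$ determine a presentation $N\times\mathbb A^r$, where the product is taken termwise.

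**Lemma 3.2.2.** *Every quasi-smooth morphism $X\to Y$ of affine objects of $\mathcal X$ is a base change of a morphism $V\to\mathbb A^s$, with $V$ smooth and affine over $k$. If $X\to Y$ is étale, then $V\to\mathbb A^s$ can be taken to be étale.*

*Proof.* Choose a closed immersion $X\to Y\times\mathbb A^m$. Its conormal module $L_{X/Y\times\mathbb A^m}[-1]$ is finitely generated and projective. It is therefore pulled back from the tautological bundle $\mathcal N$ on the smooth affine scheme $G$ of idempotent matrices of some size.

Put $W=\mathbb A^m\times G$. The conormal module of $X\to Y\times W$ is an extension of $\Omega_G|_X$ by $\mathcal N|_X$. It is thus the restriction of the bundle $\mathcal E=\mathcal N\oplus\Omega_G$ on $W$.

The fiber $I$ of $\mathcal O(Y\times W)\to\mathcal O(X)$ surjects on $\pi_0$ onto the conormal module. By projectivity, the identification just made lifts to a map $\mathcal E_{Y\times W}\to I$. This gives a section $\sigma$ of $\mathcal E^\vee$ on $Y\times W$ and a closed immersion of $X$ into its derived zero locus. That immersion is an equivalence on conormal modules, so it is étale, and hence open and closed. Thus $X$ is the locus where $\sigma$ vanishes and some function $h$ on $Y\times W$ is invertible.

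Write $\sigma=\sum a_j\sigma_j$ and $h=\sum b_jh_j$, with $a_j,b_j\in\pi_0\mathcal O(Y)$ and with $\sigma_j,h_j$ defined on $W$. We may assume that the $\sigma_j$ generate $\mathcal E^\vee$. Let
$$V=\Big\{(a,b,w)\in\mathbb A^s\times W:\ \sum a_j\sigma_j(w)=0,\ \ \sum b_jh_j(w)\text{ is invertible}\Big\}.$$
The equations are transverse, and $V$ is a principal open in a vector bundle over $W$. So $V$ is smooth and affine, and $X=V\times_{\mathbb A^s}Y$.

In the étale case, $X_{\mathrm{cl}}$ is cut out in $Y_{\mathrm{cl}}\times\mathbb A^m$ by $m$ polynomials with invertible Jacobian [Stacks, tag 00U9]. Let $V$ be the universal such zero locus over the affine space of coefficients, with the Jacobian inverted. Its base change to $Y$ is étale and has truncation $X_{\mathrm{cl}}$. It is therefore equivalent to $X$. ∎

**Lemma 3.2.3.** *Every object $Z$ of $\mathcal A(U)$ has a presentation.*

*Proof.* We construct $N_n,N_{n-1},\dots,N_0$ in turn. At each step we may multiply the terms already constructed by an affine space. Begin with $N_n=U_n$, or with $N_n=\operatorname{Spec}k$ if $U=\ast$.

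Suppose that the terms after the $i$-th have been constructed. Put $M=N_{i+1}$ if $U=\ast$, and $M=U_i\times_{U_{i+1}}N_{i+1}$ otherwise. In the second case $N_{i+1}$ is étale over the product of $U_{i+1}$ with an affine space. So $M$ is smooth and affine in both cases.

The map $Z_i\to M\times_{N_n}Z_n$ is quasi-smooth in the first case and étale in the second. By lemma 3.2.2 it is a base change of some $V\to\mathbb A^s$, along a tuple of functions $(a_j)$. Write
$$a_j=\sum_lu_{jl}\otimes c_{jl},\qquad u_{jl}\in\mathcal O(M),\quad c_{jl}\in\pi_0\mathcal O(Z_n).$$
Adding a zero term if necessary, we arrange that $u_{j0}=1$.

The $c_{jl}$ define a map $Z_n\to\mathbb A^r$. Denote the coordinates of $\mathbb A^r$ by $y_{jl}$. The functions $\sum_lu_{jl}y_{jl}$ define a map $M\times\mathbb A^r\to\mathbb A^s$, which is smooth because $u_{j0}=1$. Multiply the existing terms by $\mathbb A^r$ and set
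$$N_i=(M\times\mathbb A^r)\times_{\mathbb A^s}V.$$
This is smooth over $V$, and hence over $k$. Its base change to $Z_n$ is $Z_i$. In the second case it is étale over $M\times\mathbb A^r$, so that the map to $U$ is still a ladder. ∎

### 3.3. The category of presentations

**Lemma 3.3.1.** *Let $Z^1\leftarrow Z\to Z^2$ be morphisms in $\mathcal A(U)$ which are closed immersions on $n$-th terms. They have a pushout $W$ in $\mathcal A(U)$, and $Z_n\to W_n$ is a closed immersion.*

*Proof.* By base change, the given maps are closed immersions on all terms. Let $W_i$ be the spectrum of
$$\mathcal O(Z_i^1)\times_{\mathcal O(Z_i)}\mathcal O(Z_i^2).$$
The corresponding fiber product of classical rings is of finite type [Stacks, tag 00IT]. The Mayer–Vietoris sequence then shows that $W_i\in\mathcal X$. The closed subschemes $Z_i^1$ and $Z_i^2$ cover $W_i$.

By Milnor patching [SAG, §16.2], a connective module on $W_n$ is the same as a pair of connective modules on $Z_n^1$ and $Z_n^2$ with an identification over $Z_n$. Applying this to $\mathcal O(W_i)$ gives
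$$W_i\times_{W_n}Z_n^\epsilon\simeq Z_i^\epsilon\qquad(\epsilon=1,2).$$
So the maps $Z^\epsilon\to W$ are cartesian ladders. Testing cotangent complexes at points, we see that $W$ is a chain of quasi-smooth maps and that the induced map $W\to U$ is a ladder.

Finally, $W$ is a termwise pushout of affine derived schemes. A map of affine chains $W\to N$ is cartesian if its restrictions to $Z^1$ and $Z^2$ are, because restriction of connective modules to $Z_n^1\sqcup Z_n^2$ is conservative. Hence $W$ is a pushout in $\mathcal A(U)$. ∎

**Lemma 3.3.2.** *For every $Z\in\mathcal A(U)$, the category $\Phi(Z)$ is weakly contractible.*

*Proof.* Let $\Phi^{\mathrm{cl}}(Z)\subset\Phi(Z)$ be the full subcategory where $Z_n\to N_n$ is a closed immersion. Fix a closed immersion $Z_n\to\mathbb A^r$. The endofunctor $N\mapsto N\times\mathbb A^r$ lands in $\Phi^{\mathrm{cl}}(Z)$ and has a natural transformation to the identity. Therefore every full subcategory of $\Phi(Z)$ which contains $\Phi^{\mathrm{cl}}(Z)$ has the same realization as $\Phi(Z)$.

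We show by induction on $d$ that $|\Phi(Z)|$ is $d$-connected for all $Z$. The case $d=-1$ is lemma 3.2.3. Assume the claim for $d-1$, and consider the diagonal
$$\Phi^{\mathrm{cl}}(Z)\to\Phi^{\mathrm{cl}}(Z)\times\Phi^{\mathrm{cl}}(Z).$$
Let $(N^1,N^2)$ be an object of the target, and let $W=N^1\sqcup_ZN^2$ as in lemma 3.3.1. The comma category under $(N^1,N^2)$ is the full subcategory of $\Phi(W)$ where $Z_n\to N_n$ is a closed immersion. It contains $\Phi^{\mathrm{cl}}(W)$, so it is $(d-1)$-connected.

By the connectivity form of Quillen's theorem A, the diagonal of $|\Phi^{\mathrm{cl}}(Z)|$ has $(d-1)$-connected homotopy fibers. These fibers are the path spaces of $|\Phi^{\mathrm{cl}}(Z)|$. Hence this space is $d$-connected. ∎

*Proof of theorem 1.2.1.* Let $X\in\mathsf Q_n^{\mathrm{aff}}$. We must show that $(\mathsf Q_n^{\mathrm{sm}})_{X/}$ is weakly contractible. Regard $X$ as an object of $\mathcal A(\ast)$, and consider the functor
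$$\Phi(X)\to(\mathsf Q_n^{\mathrm{sm}})_{X/}.$$
Its comma category over a ladder $X\to U$ is the category of presentations of $X$ as an object of $\mathcal A(U)$. By lemma 3.3.2, all these comma categories are weakly contractible, and so is $\Phi(X)$. The result follows from Quillen's theorem A. ∎

*Proof of theorem 3.1.2.* The space of sections over $\mathsf Q$ is a limit indexed by the twisted arrow category of $\Delta$. The term attached to $\alpha:[m]\to[n]$ is the space of lifts of $\alpha^*:\mathsf Q_n\to\mathsf S_m$ to $\mathsf Y_m$. By the Segal condition, this term is
$$\prod_{i=1}^m\ \lim_{\mathsf Q_n^{\mathrm{op}}}H_{\alpha(i-1)\alpha(i)}.$$
The same description holds over $\mathsf Q^{\mathrm{sm}}$. Each factor is unchanged by restriction to $\mathsf Q_n^{\mathrm{aff}}$, by lemma 3.1.3. It is unchanged by further restriction to $\mathsf Q_n^{\mathrm{sm}}$, by theorem 1.2.1. ∎

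## 4. Fundamental classes

In 4.1 we construct the fundamental classes and compare them with earlier constructions. In 4.2 we identify their twist in terms of $K$-theory. In 4.3 we pass to functors on correspondences.

### 4.1. Existence and uniqueness

*Proof of theorem 1.1.1.* Apply theorem 3.1.2 to $\mathsf U$. It identifies the space in the statement with the space of sections of $\mathsf U^{\mathrm{nd}}$ over $\mathsf Q^{\mathrm{sm}}$. This is contractible by propositions 2.3.2 and 2.3.4. ∎

**Definition 4.1.1.** The classes $(\omega_f,[f])$ of this system are the *fundamental classes*. We write $\omega$ for the underlying $\operatorname{Pic}$-twist on $\mathsf Q$.

**Remark 4.1.2.** The class $[f]$ is nondegenerate for every smooth $f$. To see this, we may assume that the source and target are affine. Then $f$ is a base change of some $V\to\mathbb A^s$ as in lemma 3.2.2, and this map is smooth along the image of the source of $f$. After shrinking, the square is pure by remark 2.3.3.

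Call an object of $\mathcal X$ quasi-projective if it admits a locally closed immersion into a projective space over $k$.

**Proposition 4.1.3.** *Assume that $D$ is $\mathbb A^1$-invariant. Suppose that each quasi-smooth morphism $f$ of quasi-projective derived schemes is assigned a class $[f]'$. Suppose that these classes are compatible with composition and base change up to equivalence. Suppose also that $[f]'$ is nondegenerate when $f$ is smooth, and when its source and target are smooth. Then the classes $[f]'$ and $[f]$ are equivalent.*

*Proof.* Let $f:X\to Y$. By Jouanolou's device, pulled back from an open subscheme of projective space, there are affine space bundles $\widetilde X\to X$ and $\widetilde Y\to Y$ with affine total spaces. Put $\widehat X=\widetilde X\times_Y\widetilde Y$, which is affine. By lemma 3.2.2, the two classes agree on $\widehat f:\widehat X\to\widetilde Y$.

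Let $\rho:\widehat X\to X$ be the projection, and let $\lambda$ be the dualizing object of the smooth map $\widehat X\to X\times_Y\widetilde Y$. Then $\widehat f^!1\simeq\lambda\otimes\rho^*f^!1$. For either system, the class of $\widehat f$ is obtained from the class of $f$ by applying $\lambda\otimes\rho^*(-)$. This functor is fully faithful, by $\mathbb A^1$-invariance and Zariski descent. So the equivalence descends to $X$. ∎

The hypotheses are the standard properties of the classes of [Kh]. When $X$ and $Y$ are classical, every square in the proof is Tor-independent, so the argument also applies to the classes of [DJK].

### 4.2. Identification of the twist

Assume that $D$ is $\mathbb A^1$-invariant. The Thom object of a vector bundle $p:V\to X$ with zero section $s$ is $s^*p^!1$. The following is the precise form of theorem 1.1.2.

**Theorem 4.2.1.** *There is a map $J:K\to\operatorname{Pic}$ of presheaves of $E_1$-groups on $\mathcal X$ which takes vector bundles to their Thom objects, and which takes the tangent twist on $\mathsf Q$ to a twist equivalent to $\omega$.*

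The proof is a version in families of the deformation argument for the purity theorem of [MV]. It requires some notation and two lemmas.

**Notation 4.2.2.** Let $R$ range over the ordinary $k$-algebras of finite type. We use three double categories.

- The objects of $\mathsf F$ are the pairs $(S,X)$, with $S\in\mathrm{Sch}$ affine and $X$ smooth and affine over $S$. Horizontal arrows are $S$-morphisms, and vertical arrows are morphisms of pairs. Squares are required to be admissible on total spaces.
- The objects of $\mathsf M(R)$ are the smooth affine $R$-schemes with a section. Arrows in both directions are pointed $R$-morphisms, and squares are required to be admissible.
- The objects of $\mathsf L(R)$ are the finitely generated projective $R$-modules. Arrows in both directions are linear maps, and squares are required to be cartesian in $\operatorname{Perf}(R)$.

Total spaces and tangent spaces give natural maps $\iota:\mathsf L(R)\to\mathsf M(R)$ and $\theta:\mathsf M(R)\to\mathsf L(R)$. We have $\mathsf Q^{\mathrm{sm}}\subset\mathsf F$, and proposition 2.3.4 gives a map $\mathsf F\to\mathsf P$.

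Base change along $\operatorname{Spec}R\to X_0\to S$ defines a natural map $\beta:\mathsf F_{R/}\to\mathsf M(R)$. In each degree it is right adjoint to the evident inclusion, so it is an equivalence on realizations. The twist on $\mathsf P$ provided by proposition 2.3.2 therefore gives a natural pointed map
$$a:|\mathsf M(R)|\simeq|\mathsf F_{R/}|\to|\mathsf P_{R/}|\to B\operatorname{Pic}(R).$$
All base points here come from the categories in degree $0$, which are weakly contractible. The loop defined by a horizontal arrow $f:(X,x)\to(Y,y)$ is sent to $x^*f^!1$.

**Lemma 4.2.3.** *The assignment $V_\bullet\mapsto(\operatorname{fib}(V_i\to V_j))_{i\le j}$ induces an equivalence $\tau:|\mathsf L(R)|\to BK(R)$.*

*Proof.* Let $\mathcal E$ be the exact category of perfect complexes of Tor-amplitude $[-1,0]$. The assignment lands in $(S_n\mathcal E)^\simeq$. Fix an object $(F_{ij})$ of this space.

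A chain lying over it is determined by $V_n$ and a map $\varphi:V_n\to F_{0n}[1]$, through the formula $V_i=\operatorname{fib}(V_n\to F_{in}[1])$. The maps $F_{0n}[1]\to F_{in}[1]$ are surjective on $\pi_0$. So all $V_i$ are projective exactly when $V_n$ is projective and $\varphi$ is surjective on $\pi_0$. The category of such pairs $(V_n,\varphi)$ is nonempty and has binary coproducts, so it is weakly contractible. Hence $|\mathsf L(R)|\simeq BK(\mathcal E)$.

Inside $\mathcal E[1]$, the projective modules are closed under extensions. Every object receives an admissible epimorphism from a projective module, and every such epimorphism has projective kernel. Under these hypotheses, the resolution theorem for exact categories [Sa] gives $K(\operatorname{Proj}R)\simeq K(\mathcal E[1])$. Since also $K(\operatorname{Proj}R)\simeq K(R)$, the inclusion $\mathcal E[1]\subset\operatorname{Perf}(R)$ is an equivalence on $K$-theory. Shifting gives the same statement for $\mathcal E$. ∎

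**Lemma 4.2.4.** *There is a pointed homotopy $a\simeq a\iota\theta$, natural in $R$.*

*Proof.* For $(X,x)\in\mathsf M(R)$, let $\delta X$ be the deformation to the normal bundle of $x$, that is, the spectrum of the extended Rees algebra. It is a pointed smooth affine $R[t]$-scheme. It is functorial in $(X,x)$ and compatible with base change in $R$. Over $t\ne0$ it is $X\times\mathbb G_m$, and over $t=0$ it is the tangent space at $x$.

The construction preserves admissible squares, since étaleness can be tested over $t\ne0$ and over $t=0$ separately. We obtain a natural pointed map
$$a\delta:|\mathsf M(R)|\to B\operatorname{Pic}(R[t]).$$
Its specialization at $t=1$ is $a$, and its specialization at $t=0$ is $a\iota\theta$.

By $\mathbb A^1$-invariance, $\operatorname{Pic}(R)\to\operatorname{Pic}(R[t])$ is an inclusion of components. So $B\operatorname{Pic}(R)\to B\operatorname{Pic}(R[t])$ is a covering map. We claim that $a\delta$ lifts along it.

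The space $|\mathsf M(R)|$ is connected, and its fundamental group is generated by horizontal arrows. By composition it is generated by the structure maps $X\to\operatorname{Spec}R$. So it suffices to show that the restriction to the section of the dualizing object of $\delta X$ over $R[t]$ is pulled back from $R$.

Write $\pi$ for the projection $\mathbb A^1_R\to\operatorname{Spec}R$. An object $M$ is pulled back exactly when $\pi^*\pi_*M\to M$ is an equivalence, and this condition is Zariski local on $R$. Locally, an affine neighborhood of $x$ has a pointed étale map to $\mathbb A^d_R$. The functor $\delta$ preserves étale maps, and $\delta\mathbb A^d_R=\mathbb A^d_{R[t]}$. The claim follows.

The space of pointed lifts is contractible, so the lift is natural in $R$. Specialization at either $t=0$ or $t=1$ is a retraction of the covering map. Both specializations of $a\delta$ are therefore identified with this lift. ∎

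*Proof of theorem 4.2.1.* On classical affine schemes define
$$BJ=a\iota\tau^{-1}:BK(R)\to B\operatorname{Pic}(R).$$
The presheaf $\operatorname{Pic}$ is a Zariski sheaf and depends only on truncations, so it is right Kan extended from classical affine schemes. Hence $J$ extends uniquely to $\mathcal X$. A vector bundle $V$ corresponds to the horizontal arrow $V\to0$, so $J(V)$ is naturally its Thom object.

By theorem 3.1.2 applied to $\mathsf W^{\operatorname{Pic}}$, it suffices to compare the two twists on $\mathsf Q^{\mathrm{sm}}$. By remark 2.1.5 they are pointed maps $\mathcal K_{\mathsf Q^{\mathrm{sm}}}\to B\operatorname{Pic}$. By lemma 2.1.3 the source is a colimit of smooth affine schemes, so it suffices to compare them on classical affine schemes.

There $\omega$ is given by $a\beta$, and the tangent twist is given by $\tau\theta\beta$. Lemma 4.2.4 now yields
$$BJ\circ\tau\theta\beta=a\iota\theta\beta\simeq a\beta.\qquad∎$$

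### 4.3. Functors on correspondences

**Construction 4.3.1.** Suppose given a map $\sigma:G\to\operatorname{Pic}$ of presheaves of $E_1$-groups, a $G$-twist $\nu$ on $\mathsf Q$, and an equivalence $\sigma\nu\simeq\omega$. By theorem 2.2.3, the twist $\nu$ induces a functor $\operatorname{Corr}(\mathcal X)_{\mathrm{qs}}\to\operatorname{Corr}(\mathcal X_{/BG})$, where the subscript means that forward legs are quasi-smooth. Using the zero section, set
$$\operatorname{Corr}^\nu=\operatorname{Corr}(\mathcal X)_{\mathrm{qs}}\times_{\operatorname{Corr}(\mathcal X_{/BG})}\operatorname{Corr}(\mathcal X).$$
Its objects are pairs $(X,\xi)$ with $\xi\in G(X)$. Its morphisms are spans $Y\xleftarrow{g}Z\xrightarrow{f}X$ with $f$ quasi-smooth, together with a path $g^*\xi_Y\simeq\nu_f+f^*\xi_X$. For the data of theorem 4.2.1, this defines $\operatorname{Corr}^{\mathrm{fr}}$.

Let $\int D\to\operatorname{Corr}(\mathcal X)$ be the cocartesian fibration classified by $D$.

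**Proposition 4.3.2.** *There is a functor $\operatorname{Corr}^\nu\to\int D$ over $\operatorname{Corr}(\mathcal X)$ which sends $(X,\xi)$ to $\sigma(\xi)$. It sends a span to the map*
$$f_!g^*\sigma(\xi_Y)\simeq f_!\omega_f\otimes\sigma(\xi_X)\xrightarrow{\ [f]\ }\sigma(\xi_X).$$

*Proof.* Restrict the section $\mathsf Q\to\mathsf U$ to cartesian grids. The $2$-cells of the resulting lax grids in $\widehat{\mathrm{Cat}}_*$ lie over invertible $2$-cells. They are therefore invertible, since right fibrations are conservative.

Theorem 2.2.3 now gives a functor $\operatorname{Corr}(\mathcal X)_{\mathrm{qs}}\to\int D^{\mathrm{tw}}$ lying over the functor induced by $\sigma\nu$. On $\operatorname{Corr}^\nu$, the latter functor is identified with one which factors through the zero section. Over the zero section $D^{\mathrm{tw}}$ is $D$. The identification acts at $(X,\xi)$ by tensoring with $\sigma(\xi)$, which gives the stated formulas. ∎

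*Proof of corollary 1.1.3.* Write $\mathrm{pt}=\operatorname{Spec}k$, and let $\operatorname{Corr}^{\mathrm{pr}}\subset\operatorname{Corr}(\mathrm{Sch})$ be the subcategory of spans with proper backward leg. By proposition 4.3.2, it suffices to extend $(X,M)\mapsto p_{X!}M$ to a functor on the restriction of $\int D$ to $\operatorname{Corr}^{\mathrm{pr}}$. As in [St], we do this by means of a fibration of Hom categories.

Consider the sub-$2$-category of $\operatorname{Span}_2(\mathrm{Sch})$ whose $2$-cells have invertible forward leg. Let $\mathcal H\to\operatorname{Corr}(\mathrm{Sch})$ be the cartesian fibration classified by $\operatorname{Hom}(-,\mathrm{pt})$ in this $2$-category. Let $e_X$ be the span $X=X\to\mathrm{pt}$.

A morphism $e_Y\to e_X$ in $\mathcal H$ over a span $Y\xleftarrow{g}Z\to X$ is a proper map $Z\to Y$ over $Y$. The space of such maps is contractible if $g$ is proper, and is empty otherwise. So the objects $e_X$ form a section of $\mathcal H$ over $\operatorname{Corr}^{\mathrm{pr}}$.

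Applying $D$ gives a section $X\mapsto p_{X!}$ of the cartesian fibration classified by $\operatorname{Funct}(D(-),D(\mathrm{pt}))$. By [GHN, §7], such a section is the same as a functor from the restriction of $\int D$ to $D(\mathrm{pt})$. ∎

**Example 4.3.3.** Let $k=\mathbb C$, let $\Lambda$ be a commutative ring, and let $D(X)$ be the derived category of sheaves of $\Lambda$-modules on $X(\mathbb C)$. The spaces $\operatorname{Pic}(X)$ are $1$-truncated. An equivalence of twists on $\mathsf Q^{\mathrm{sm}}$ is then just a family of isomorphisms compatible with composition and with squares.

Complex orientations provide such a family $f^!\Lambda\simeq\Lambda[2\operatorname{rk}T_f]$, and theorem 3.1.2 extends it to $\mathsf Q$. So in construction 4.3.1 we may take $G$ to be the sheaf of locally constant integers and $\nu$ to be the virtual dimension.

It follows that
$$(X,d)\mapsto C^{\mathrm{BM}}_*(X(\mathbb C);\Lambda)[-2d]$$
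is a contravariant functor, with values in the derived category of $\Lambda$, on the category of spans $Y\xleftarrow{g}Z\xrightarrow{f}X$ with $g$ proper, $f$ quasi-smooth and $g^*d_Y=\operatorname{rk}T_f+f^*d_X$. Such a span acts by virtual pullback along $f$ followed by pushforward along $g$.
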